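# Entropy structures from Borel partitions, and a variational principle for Markov operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every topological dynamical system has a refining sequence of finite Borel partitions whose entropy functions form an entropy structure. This answers a question of Newhouse, to which Carrand recently gave a partial answer. We also determine, up to a uniformly vanishing error, which harmonic candidates come from refining sequences. We then extend Carrand's formula for topological entropy to Markov operators. We show that the Downarowicz–Frej variational principle for such operators is false, determine the exact range of its failure, and prove a corrected principle. Both open questions in Carrand's paper are answered.

## 1. Known and new results

### 1.1 Entropy structures

Let $T$ be a continuous surjection of a compact metric space $X$. Write $\mathcal M$ for its invariant probability measures, $\mathcal E$ for the ergodic ones, and $h(\mu)$, $h(\mu,\mathcal A)$ for the usual entropies. A *partition* is always finite and Borel. A sequence of partitions is *refining* if each refines its predecessor and the diameters tend to $0$.

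We recall the definitions of [D05]. A *candidate* is a nondecreasing sequence of bounded nonnegative functions on $\mathcal M$ converging pointwise to $h$. A sequence $(g'_k)$ *uniformly dominates* $(g_k)$ if for all $k$ and $\gamma>0$ there is $\ell$ with $g_k\le g'_\ell+\gamma$. Mutual domination is *uniform equivalence*.

An extension $\pi:(X',T')\to(X,T)$ is *principal* if every $T'$-invariant measure has zero entropy relative to $X$. Zero-dimensional principal extensions exist [BD, DH]. A candidate $(g_k)$ is an *entropy structure* if, for every such extension and every refining sequence $(\mathcal Q_\ell)$ of clopen partitions of $X'$, the sequences $(g_k\circ\pi_*)$ and $(h(\cdot,\mathcal Q_\ell))$ are uniformly equivalent. The entropy structures form one uniform equivalence class.

Downarowicz [D05] found a refining sequence whose candidate is not an entropy structure. He recorded Newhouse's question: *is there always some refining sequence whose candidate is an entropy structure?* To my knowledge, the best previous results are the following.

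- The answer is yes under the small boundary property [BD, D05]. This property holds, for example, for finite-entropy systems with an infinite minimal factor [L]. It fails when there is an arc of fixed points.
- For general systems, Carrand [C, Theorem 1.3 and §7] obtained entropy structures, and weakened versions of them, after replacing partitions by continuous partitions of unity. He left Newhouse's question open.

Let $\eta(p)=-p\log p-(1-p)\log(1-p)$ for $0\le p\le\frac12$, and $\eta(p)=\log2$ for $p\ge\frac12$. Let $M_j$ be the least number of closed balls of radius $2^{-j}$ covering $X$.

**Theorem 1.** *Every system $(X,T)$ has a refining sequence of partitions $(\mathcal A_k)$ such that $(h(\cdot,\mathcal A_k))$ is an entropy structure. Moreover, $\operatorname{diam}\mathcal A_k\le2^{2-k}$, and for every $\mu\in\mathcal M$ and every partition $\mathcal Q$ of diameter at most $\delta$,*
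$$h(\mu,\mathcal A_k)\le h(\mu,\mathcal Q)+\omega_k(\delta),\qquad \omega_k(\delta):=\sum_{j=1}^kM_j\,\eta(2^j\delta).\tag{1}$$

No assumption is made on entropy, dimension, periodic points or invertibility. The modulus $\omega_k$ does not depend on $T$.

Call a function on $\mathcal M$ *harmonic* if it is Borel and equals its average over the ergodic decomposition. Each $h(\cdot,\mathcal A)$ is harmonic.

**Theorem 2.** *For a candidate $(g_k)$ of harmonic functions, the following are equivalent.*

1. *$(g_k)$ uniformly dominates the entropy structures.*
2. *$(g_k)$ is uniformly equivalent to the candidate of a refining sequence of partitions.*
3. *There is a refining sequence $(\mathcal B_k)$ with $\sup_{\mu\in\mathcal M}|g_k(\mu)-h(\mu,\mathcal B_k)|\to0$.*

For a continuous partition of unity $\Phi=(\varphi_a)_{a\in A}$, let $\operatorname{diam}\Phi$ be the largest diameter of a support. For $w\in A^n$ put $\varphi_w=\prod_{t<n}\varphi_{w_t}\circ T^t$. The entropy used in [GLW, C] is
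$$\tilde h_\mu(T,\Phi)=\lim_n\frac1n\sum_{w\in A^n}\big(\mu(\varphi_w\log\varphi_w)-\mu(\varphi_w)\log\mu(\varphi_w)\big).$$
Joins of partitions of unity consist of products. Let $h^*(T)$ be Misiurewicz's tail entropy.

**Corollary 3.** *Suppose $h_{\rm top}(T)<\infty$.*

*(a) As $(\mathcal B_k)$ ranges over refining sequences, $\lim_k\sup_\mu(h(\mu)-h(\mu,\mathcal B_k))$ takes exactly the values in $[0,h^*(T)]$.*

*(b) Every refining sequence gives an entropy structure if and only if $h^*(T)=0$.*

*(c) If $\Psi_k$ are continuous partitions of unity with $\operatorname{diam}\Psi_k\to0$, there is a refining sequence of partitions with*
$$\sup_\mu|\tilde h_\mu(T,\Psi_1\vee\dots\vee\Psi_k)-h(\mu,\mathcal B_k)|\to0.$$

### 1.2 Markov operators

A *Markov operator* is a positive linear map $P:C(X)\to C(X)$ with $P1=1$. Let $\mathcal M(P)$ be its set of stationary probability measures, and let $h_\mu(P)$ be the operator entropy of [DF]. For a finite nonempty $F\subset C(X,[0,1])$ put
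$$v_n(x)=(P^tf(x))_{f\in F,\,0\le t<n}\in[0,1]^N,\qquad N=n|F|.$$
Let $s_n(F,\varepsilon)$ be the largest size of a subset of $v_n(X)$ whose pairwise sup-distances exceed $\varepsilon$. Downarowicz and Frej gave three equivalent definitions of topological entropy. The one using separated sets is
$$h_{\rm DF}(P)=\sup_{F,\varepsilon}\limsup_n\tfrac1n\log s_n(F,\varepsilon).$$
They proved $\sup_\mu h_\mu(P)\le h_{\rm DF}(P)$. Equality was left open, and is still listed as open in [C, §8].

Carrand's topological entropy, with $\varphi\circ T$ replaced by $P\varphi$, is $\tilde h_{\rm top}(P)=\sup_\Phi\tilde h(P,\Phi)$, where
$$\tilde h(P,\Phi)=\limsup_n\frac1n\log\sum_{w\in A^n}\sup_xQ_x(w),\qquad Q_x(w)=\prod_{t<n}P^t\varphi_{w_t}(x).$$
He proved that it equals $h_{\rm top}(T)$ for maps [C, Theorem 1.1]. For operators he noted that $\tilde h_{\rm top}(P)\le h_{\rm DF}(P)$ and asked whether equality holds [C, Question 8.2].

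**Theorem 4.** *For every Markov operator,*
$$\tilde h_{\rm top}(P)=\lim_{\operatorname{diam}\Phi\to0}\tilde h(P,\Phi)=h_{\rm DF}(P).$$

A different use of partitions of unity, modelled on Voiculescu's approximation entropy [V], gives a variational principle. Let $r_n(F,\varepsilon)$ be the least $r$ for which there are a continuous partition of unity $\psi_1,\dots,\psi_r$ and vectors $c_1,\dots,c_r\in[0,1]^N$ with
$$\Big\|v_n(x)-\sum_j\psi_j(x)c_j\Big\|_\infty<\varepsilon\quad\text{for all }x.$$
Put $h_{\rm ap}(P)=\sup_{F,\varepsilon}\limsup_n\frac1n\log r_n(F,\varepsilon)$.

**Theorem 5.** *For every Markov operator, $h_{\rm ap}(P)=\sup_{\mu\in\mathcal M(P)}h_\mu(P)$.*

**Theorem 6.** *As $X$ and $P$ vary, the pairs $(\sup_\mu h_\mu(P),\,h_{\rm DF}(P))$ are exactly $(0,0)$ and the pairs $(a,b)$ with $0<a\le b\le\infty$.*

Thus the variational principle for $h_{\rm DF}$ is false, although its two sides vanish together. Carrand's other question is answered negatively at the end of §4.

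## 2. Standard facts

Write $\mathcal A^n=\bigvee_{t<n}T^{-t}\mathcal A$, and let $\mathcal A^\infty$ be the $\sigma$-algebra these partitions generate. We use the following facts; see [D11].

**(F1)** For every $n\geq 1$, $h(\mu,\mathcal A)\le h(\mu,\mathcal B)+\frac1nH_\mu(\mathcal A^n\mid\mathcal B)$. If $\mathcal A$ is $\mathcal B^\infty$-measurable mod $\mu$, then $h(\mu,\mathcal A)\le h(\mu,\mathcal B)$.

**(F2)** $H_\mu(\{V,V^c\}\mid\{W,W^c\})\le\eta(\mu(V\triangle W))$.

**(F3)** Each $h(\cdot,\mathcal A)$ is harmonic. Along a refining sequence these functions increase to $h$.

**(F4)** There is a Borel map $e:X\to\mathcal E$ such that, for each $\mu\in\mathcal E$, $e(x)=\mu$ for $\mu$-almost every $x$. Take the limit of the empirical measures of $x$ when it exists and is ergodic, and a fixed ergodic measure otherwise.

## 3. Proof of Theorem 1

There may be no cut of $X$ whose boundary is small for all invariant measures. A Borel set, however, can use a different cut for each ergodic measure. The next lemma, a form of F. Riesz's rising sun argument, selects these cuts with a uniform estimate. Balls are closed.

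**Lemma 7.** *For $z\in X$ and $r>0$ there is a Borel function $\rho=\rho_{z,r}:\mathcal M\to[r,2r]$ such that*
$$\mu\big(B(z,\rho(\mu)+\delta)\setminus B(z,\rho(\mu))\big)\le\delta/r\qquad(\mu\in\mathcal M,\ \delta\ge0).$$

*Proof.* The function $G_\mu(t)=\mu(B(z,t))-t/r$ is right-continuous and upper semicontinuous on $[r,\infty)$. We have $G_\mu(r)\ge-1>G_\mu(t)$ for $t>2r$. So $G_\mu$ has a least maximizer $\rho(\mu)$, which lies in $[r,2r]$. The required estimate is $G_\mu(\rho+\delta)\le G_\mu(\rho)$.

For $a\ge r$, we have $\rho(\mu)\le a$ exactly when $\sup_{[r,a]}G_\mu=\sup_{[r,\infty)}G_\mu$. By right-continuity both suprema can be restricted to $\mathbb Q\cup\{a\}$. Hence $\rho$ is Borel. ∎

**The partitions.** Let $Z_j$ be the set of centres of $M_j$ balls of radius $2^{-j}$ covering $X$. For $z\in Z_j$ define the Borel set
$$V_{j,z}=\{x:\ d(x,z)\le\rho_{z,2^{-j}}(e(x))\}.$$
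Let $\mathcal A_k$ be the partition generated by the $V_{j,z}$ with $1\le j\le k$. These partitions are nested. Since $B(z,2^{-k})\subset V_{k,z}\subset B(z,2^{1-k})$, every atom of $\mathcal A_k$ lies in some $V_{k,z}$ and has diameter at most $2^{2-k}$.

**The upper bound.** Let $\pi:(X',T')\to(X,T)$ be any extension. Let $\mathcal Q$ be a partition of $X'$ whose atoms have $\pi$-images of diameter at most $\delta$. We claim that every $T'$-invariant $\nu$ satisfies
$$h(\pi_*\nu,\mathcal A_k)=h(\nu,\pi^{-1}\mathcal A_k)\le h(\nu,\mathcal Q)+\omega_k(\delta).\tag{2}$$

By (F3) we may assume that $\nu$ is ergodic. Then so is $\mu=\pi_*\nu$. Fix $j$ and $z\in Z_j$, and put $\rho=\rho_{z,2^{-j}}(\mu)$. By (F4), $V_{j,z}=B(z,\rho)$ mod $\mu$. Let $W$ be the union of the atoms of $\mathcal Q$ that meet $\pi^{-1}B(z,\rho)$. Then
$$\pi^{-1}B(z,\rho)\subset W\subset\pi^{-1}B(z,\rho+\delta).$$
Lemma 7 gives $\nu(W\triangle\pi^{-1}V_{j,z})\le2^j\delta$. Applying (F2) and summing over $j$ and $z$, we get $H_\nu(\pi^{-1}\mathcal A_k\mid\mathcal Q)\le\omega_k(\delta)$. Now (F1) gives (2). Taking $\pi$ to be the identity gives (1).

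**The lower bound.** This direction holds for all fine partitions. It is essentially known from [D05]; we give a direct proof.

**Lemma 8.** *Let $\pi$ be principal, let $\mathcal Q$ be a clopen partition of $X'$, and let $\gamma>0$. There is $\delta>0$ such that $h(\nu,\mathcal Q)\le h(\pi_*\nu,\mathcal A)+2\gamma$ for every invariant $\nu$ and every partition $\mathcal A$ of $X$ of diameter at most $\delta$.*

*Proof.* By compactness, it suffices to find $\delta$ that works in a neighbourhood of a given $\nu_0$. Since $\pi$ is principal, there is $n$ with $H_{\nu_0}(\mathcal Q^n\mid\pi^{-1}\mathscr B_X)<n\gamma$, where $\mathscr B_X$ is the Borel $\sigma$-algebra.

The conditional probabilities of the atoms $C\in\mathcal Q^n$ form a Borel probability vector on $X$. Mix it with a small multiple of the uniform vector, and approximate in $L^1(\pi_*\nu_0)$ by continuous vectors with the same positive lower bound. This gives continuous functions $q_C>0$, with $\sum_Cq_C=1$, such that
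$$I(\nu):=-\sum_C\int_C\log q_C\circ\pi\,d\nu<n\gamma$$
at $\nu=\nu_0$. The sets $C$ are clopen, so $I$ is continuous and the inequality holds near $\nu_0$.

Choose $\delta$ so that every $\log q_C$ oscillates by at most $\gamma$ on sets of diameter at most $\delta$. Pick $x_A\in A$ for each $A\in\mathcal A$. For $\nu$ near $\nu_0$, Gibbs' inequality gives
$$H_\nu(\mathcal Q^n\mid\pi^{-1}\mathcal A)\le-\sum_{A,C}\nu(C\cap\pi^{-1}A)\log q_C(x_A)\le I(\nu)+\gamma<2n\gamma.$$
Apply (F1). ∎

Now take any zero-dimensional principal extension and any refining clopen sequence $(\mathcal Q_\ell)$. The map $\pi$ is uniformly continuous, and $\omega_k(\delta)\to0$ as $\delta\to0$. So (2) shows that $(h(\cdot,\mathcal Q_\ell))$ uniformly dominates the lift of $(h(\cdot,\mathcal A_k))$. Lemma 8 gives the reverse domination. This proves Theorem 1. ∎

## 4. Proofs of Theorem 2 and Corollary 3

In Theorem 2, statement 3 implies statement 2 because both sequences are nondecreasing. Statement 2 implies statement 1 because, by (1), the candidate of every refining sequence dominates $(h(\cdot,\mathcal A_k))$. We now assume statement 1 and prove statement 3.

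**Step 1: a refining sequence with small entropy increments.** Let $\theta_k:X\to[0,1]$ be the $\mathcal A_k$-itinerary map followed by a Borel injection of the sequence space into $[0,1]$. Put
$$u_k(x)=e(x)\big(\{y:\theta_k(y)\le\theta_k(x)\}\big).$$
This function is Borel, since $\mu(\theta_k\le s)$ is Borel in $\mu$ and right-continuous in $s$.

Let $\mu\in\mathcal E$. By (F4), $u_k$ is $\mathcal A_k^\infty$-measurable mod $\mu$. If $h(\mu,\mathcal A_k)>0$, the law of $\theta_k$ has no atoms, because an ergodic shift-invariant measure with an atom is periodic. In that case $u_k$ is uniformly distributed under $\mu$.

Cut $[0,1]$ into $2^k$ intervals $I$ of equal length. Call the sets $A\cap u_k^{-1}I$, with $A\in\mathcal A_k$, the sets of level $k$. List all these sets, level by level, as $E_1,E_2,\dots$. Let $\mathcal C_m$ be the partition generated by $E_1,\dots,E_m$, with $\mathcal C_0$ trivial, and put $c_m=h(\cdot,\mathcal C_m)$.

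If $E_m$ has level $k$, then on $\mathcal E$
$$h(\cdot,\mathcal A_{k-1})\le c_m\le h(\cdot,\mathcal A_k),\qquad 0\le c_m-c_{m-1}\le\eta(2^{-k}),\tag{3}$$
where $\mathcal A_0$ is trivial. Indeed, $\mathcal C_m$ refines $\mathcal A_{k-1}$ and is $\mathcal A_k^\infty$-measurable mod $\mu$. For the increment, either $h(\mu,\mathcal A_k)=0$ and both terms vanish, or $\mu(E_m)\le2^{-k}$.

**Step 2: stopping at the prescribed entropy.** By the hypothesis and (3), $\sup_{\mathcal E}(c_m-g_k)^+\to0$ as $k\to\infty$, for each fixed $m$. Choose nondecreasing integers $a_k\to\infty$ so slowly that
$$\beta_k:=\sup_{\mathcal E}(c_{a_k}-g_k)^++\sup_{m>a_k}\sup_{\mathcal E}(c_m-c_{m-1})\longrightarrow0.$$
For $\mu\in\mathcal E$ let
$$m_k(\mu)=\min\{m\ge a_k:\ c_m(\mu)>g_k(\mu)-1/k\}.$$
This is finite because $c_m\uparrow h\ge g_k$. It is Borel in $\mu$ and nondecreasing in $k$. Considering the cases $m_k=a_k$ and $m_k>a_k$ separately gives
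$$g_k(\mu)-1/k<c_{m_k(\mu)}(\mu)\le g_k(\mu)+\beta_k.\tag{4}$$

**Step 3: bounding the number of atoms.** The function $m_k$ may be unbounded, so we recode. Fix an integer $q_k$ with $\log q_k>\sup g_k+\beta_k$. For $\mu\in\mathcal E$ and $m=m_k(\mu)$, we claim that there are $n$ and a partition $\mathcal K$, coarser than $\mathcal C_m^n$ and labelled by $\{1,\dots,q_k\}$, with
$$h(\mu,\mathcal K)>c_m(\mu)-1/k.\tag{5}$$
Empty atoms are allowed.

The claim is trivial if $c_m(\mu)=0$. Otherwise use Krieger's theorem [K]: an ergodic aperiodic automorphism of entropy less than $\log q$ has a generator with at most $q$ atoms. By (4) it applies, with $q=q_k$, to the two-sided $\mathcal C_m$-process. Approximate the generator in measure by a partition depending on finitely many coordinates, and shift those coordinates to nonnegative times. Entropy is continuous on partitions with $q_k$ labels, so (5) follows.

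There are only countably many triples $(m,n,\mathcal K)$. For each triple, the set of $\mu\in\mathcal E$ satisfying $m_k(\mu)=m$ and (5) is Borel. Let $\mathcal K_k^\mu$ be the partition in the first triple that works for $\mu$. Give each $x$ the label it has in $\mathcal K_k^{e(x)}$. This defines a Borel partition $\mathcal K_k$ with at most $q_k$ atoms. It equals $\mathcal K_k^\mu$ mod $\mu$ for every $\mu\in\mathcal E$.

Set
$$\mathcal B_k=\mathcal C_{a_k}\vee\mathcal K_1\vee\dots\vee\mathcal K_k.$$
This is a refining sequence. For $\mu\in\mathcal E$, the numbers $a_k,m_1(\mu),\dots,m_k(\mu)$ are all at most $m_k(\mu)$. So $\mathcal B_k$ is $\mathcal C_{m_k(\mu)}^\infty$-measurable mod $\mu$. By (F1), (4) and (5),
$$g_k(\mu)-2/k\le h(\mu,\mathcal B_k)\le g_k(\mu)+\beta_k.$$
Harmonicity extends these bounds to $\mathcal M$. This proves Theorem 2. ∎

**Proof of Corollary 3.** The tail variational principle [D05, B] states that $\lim_k\sup(h-g_k)=h^*(T)$ for every entropy structure $(g_k)$.

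(a) By (1), the limit in question is at most $h^*(T)$. For $s\in[0,1]$, apply Theorem 2 to $g_k=(1-s)h+s\,h(\cdot,\mathcal A_k)$. The resulting refining sequence has limit $s\,h^*(T)$.

(b) If $h^*(T)=0$, the candidates of all refining sequences converge uniformly. They are therefore uniformly equivalent to $(h(\cdot,\mathcal A_k))$. If $h^*(T)>0$, the sequence obtained from $s=0$ is not an entropy structure.

(c) Let $\mu^\Phi$ be the shift-invariant measure on $A^{\mathbb N}$ with $\mu^\Phi[w]=\mu(\varphi_w)$. Expanding $\log\varphi_w$ gives
$$\tilde h_\mu(T,\Phi)=h(\mu^\Phi)+\sum_a\mu(\varphi_a\log\varphi_a).\tag{6}$$
This function of $\mu$ is bounded, affine and upper semicontinuous, hence harmonic. The sequence in (c) is an entropy structure by [C, §7], so Theorem 2 applies. ∎

**The local variational principle fails.** Question 8.1 of [C] asks whether $\sup_\mu\tilde h_\mu(T,\Phi)=\tilde h(T,\Phi)$, where $T$ is identified with its composition operator. On the full $2$-shift, let $\varphi_a(x)=3/4$ if $x_0=a$, and $1/4$ otherwise. Then $\tilde h(T,\Phi)=\log3-\log2$. By (6), every $\mu$ satisfies
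$$\tilde h_\mu(T,\Phi)\le\log2-\eta(1/4)=\tfrac34\log3-\log2.$$

## 5. Proof of Theorem 4

On $[0,1]^N$ use the normalized norm $\|u\|_1=\frac1N\sum_i|u_i|$. Fix $0<\varepsilon,\gamma<1$. A *patch* is a self-map of $[0,1]^N$ that overwrites a fixed set of at most $\gamma N/\varepsilon$ coordinates with fixed values from $\varepsilon\mathbb Z\cap[0,1]$. Patches are affine. Put
$$\kappa=\eta(\gamma/\varepsilon)+(\gamma/\varepsilon)\log(2/\varepsilon).$$
For fixed $\varepsilon$, we have $\kappa\to0$ as $\gamma\to0$.

**Lemma 9.** *There are at most $e^{N\kappa}$ patches. If $\|u-v\|_1\le\gamma$, some patch $\sigma$ satisfies $\|\sigma(u)-v\|_\infty<\varepsilon$. Consequently, a $\|\cdot\|_1$-ball of radius $\gamma$ in $[0,1]^N$ contains at most $e^{N\kappa}$ points with pairwise sup-distances exceeding $2\varepsilon$.*

*Proof.* There are at most $e^{N\eta(\gamma/\varepsilon)}$ admissible sets of coordinates, and at most $2/\varepsilon$ grid values. At most $\gamma N/\varepsilon$ coordinates satisfy $|u_i-v_i|\ge\varepsilon$; overwrite each of these with $v_i$ rounded down to the grid. Finally, two points assigned the same patch of the centre are less than $2\varepsilon$ apart. ∎

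**Upper bound.** Let $F$ consist of the functions in $\Phi$. Choose a set $E\subset X$ of size $s_n(F,\varepsilon)$ with $v_n(E)$ $\varepsilon$-dense in $v_n(X)$. Then
$$\sum_w\sup_xQ_x(w)\le\sum_{y\in E}\sum_w\prod_{t<n}(P^t\varphi_{w_t}(y)+\varepsilon)=|E|(1+|A|\varepsilon)^n.$$
Taking growth rates and letting $\varepsilon\to0$ gives $\tilde h(P,\Phi)\le h_{\rm DF}(P)$.

**Lower bound.** We show that a word sampled from $Q_x$ nearly determines $v_n(x)$. Fix $F,\varepsilon,\gamma$. Choose $m$ with $1/(2\sqrt m)\le\gamma/8$. Choose $\delta$ so that each $P^jf$, with $f\in F$ and $0\le j<m$, oscillates by at most $\gamma/8$ on sets of diameter at most $\delta$.

Let $\operatorname{diam}\Phi\le\delta$. Discard zero functions and pick $x_a\in\operatorname{supp}\varphi_a$. For $w\in A^n$ define $u(w)\in[0,1]^N$ by
$$u(w)_{f,t}=\frac1m\sum_{j=0}^{m-1}P^jf(x_{w_{t-j}})\qquad(m\le t<n),$$
and $u(w)_{f,t}=0$ for $t<m$.

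Under the product probability $Q_x$, the $m$ summands are independent and lie in $[0,1]$. The $j$-th has mean
$$P^{t-j}\Big(\sum_aP^jf(x_a)\,\varphi_a\Big)(x),$$
which is within $\gamma/8$ of $P^tf(x)$. Their average has standard deviation at most $1/(2\sqrt m)$. Hence, for $n\ge4m/\gamma$,
$$\mathbb E_{Q_x}\|u-v_n(x)\|_1\le\gamma/4+m/n\le\gamma/2.$$
So $Q_x\{w:\|u(w)-v_n(x)\|_1\le\gamma\}\ge\frac12$.

Sum this inequality over a set of points $x$ realizing $s_n(F,2\varepsilon)$. By Lemma 9, each word is counted for at most $e^{N\kappa}$ of these points. Therefore
$$\tfrac12s_n(F,2\varepsilon)\le e^{N\kappa}\sum_w\sup_xQ_x(w).$$
It follows that
$$\liminf_{\operatorname{diam}\Phi\to0}\tilde h(P,\Phi)\ge\limsup_n\tfrac1n\log s_n(F,2\varepsilon)-|F|\kappa.$$
Let $\gamma\to0$, then take the supremum over $F$ and $\varepsilon$. ∎

## 6. Proof of Theorem 5

For $\mu\in\mathcal M(P)$, let $\mathbb P_\mu$ be the law of the stationary Markov chain $(X_t)_{t\in\mathbb Z}$ with transition operator $P$ and marginal $\mu$. Let $S$ be the left shift, let $\mathcal F_{\le t}=\sigma(X_s:s\le t)$, and let $\mathcal T=\bigcap_t\mathcal F_{\le t}$. We use Austin's theorem, which completes work of Makarov.

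> **[A, Theorem 1].** $h_\mu(P)$ is the Kolmogorov–Sinai entropy of $S$ on $(X^{\mathbb Z},\mathcal T,\mathbb P_\mu)$.

### The inequality $h_\mu(P)\le h_{\rm ap}(P)$

Let $\mathcal R=\{R_1,\dots,R_q\}$ be a $\mathcal T$-measurable partition, and let $\varepsilon>0$. By the Markov property and martingale convergence,
$$\mathbb E[1_{R_a}\mid X_{-m}]=\mathbb E[1_{R_a}\mid X_{-m},X_{-m+1},\dots]\longrightarrow1_{R_a}\quad\text{in }L^1.$$
Replacing $\mathcal R$ by a shift of itself does not change its entropy. After doing so, we can choose $f_a\in C(X,[0,1])$ with $\mathbb E|1_{R_a}-f_a(X_0)|<\varepsilon$ for all $a$.

Put $U_{a,t}=1_{R_a}\circ S^t$. By stationarity, $\mathbb E|U_{a,t}-f_a(X_t)|<\varepsilon$. Since $U_{a,t}$ is $\mathcal T$-measurable, conditioning on $\mathcal F_{\le0}$ gives
$$\mathbb E|U_{a,t}-P^tf_a(X_0)|<\varepsilon\qquad(t\ge0).$$

Take $F=\{f_1,\dots,f_q\}$, and let $\psi_j,c_j$ realize $r_n(F,\varepsilon)$. Given the whole path, draw an index $J$ with probabilities $\psi_j(X_0)$. For $u\in\{0,1\}$, the map $c\mapsto|u-c|$ is affine on $[0,1]$. Hence, for $0\le t<n$,
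$$\mathbb E|U_{a,t}-c_J(f_a,t)|=\mathbb E\Big|U_{a,t}-\sum_j\psi_j(X_0)c_j(f_a,t)\Big|<2\varepsilon.$$
Rounding $c_J(f_a,t)$ thus predicts $U_{a,t}$ with error probability at most $4\varepsilon$. By (F2),
$$H(\mathcal R^n)\le H(J)+\sum_{a,t}H(U_{a,t}\mid J)\le\log r_n(F,\varepsilon)+nq\,\eta(4\varepsilon).$$
So $h(\mathbb P_\mu,\mathcal R)\le h_{\rm ap}(P)+q\eta(4\varepsilon)$. Let $\varepsilon\to0$, take the supremum over $\mathcal R$, and apply Austin's theorem.

### The reverse inequality

Assume $b:=\sup_\mu h_\mu(P)<\infty$, and fix $F,\varepsilon,\gamma$. Write $\mathbb E_x$ for expectation for the chain started at $x$.

To bound $r_n(F,\varepsilon)$, it suffices to find a small subset of $[0,1]^N$ whose convex hull is at sup-distance less than $\varepsilon$ from every $v_n(x)$. Indeed, weights that work at $x$ also work near $x$, and these local choices can be glued by a continuous partition of unity.

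**Step 1: a code for one measure.** We claim that for each $\mu\in\mathcal M(P)$ there are integers $L,m$ and a set $C\subset[0,1]^{L|F|}$, with $|C|\le e^{L(b+\gamma)}$, such that
$$D(x):=\mathbb E_x\operatorname{dist}_1\big((P^mf(X_t))_{f\in F,\,0\le t<L},\,C\big)$$
satisfies $\mu(D)<\gamma/2$. Such a function $D$ is continuous, by Stone–Weierstrass and because $P$ preserves $C(X)$.

First let $G$ be an $S$-invariant event of positive $\mathbb P_\mu$-measure. Approximating by cylinders and shifting shows that, mod null sets, $G$ is measurable with respect to both the past and the future. The Markov property gives
$$1_G=\mathbb E[1_G\mid\mathcal F_{\le0}]=\mathbb E[1_G\mid X_0].$$
So $G=\{X_0\in G_0\}$ almost surely, for some Borel set $G_0$. The shift-invariant measure $\mathbb P_\mu(\cdot\mid G)$ is therefore $\mathbb P_{\mu'}$, where $\mu'=\mu(\cdot\mid G_0)\in\mathcal M(P)$. By Austin's theorem its entropy on $\mathcal T$ is at most $b$.

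Let $\xi_{f,t}=\mathbb E[f(X_0)\mid\mathcal T]\circ S^t$. Round the $\xi_{f,0}$ down to multiples of $\gamma/8$, and let $\mathcal R$ be the resulting $\mathcal T$-measurable partition. Almost every ergodic component of $\mathbb P_\mu$ gives $\mathcal R$ entropy at most $b$. Otherwise the exceptional components would form an event $G$ contradicting the preceding paragraph.

By the Shannon–McMillan–Breiman theorem, for large $L$ there are at most $e^{L(b+\gamma)}$ atoms of $\mathcal R^L$ with total mass at least $1-\gamma/8$. Let $C$ consist of their rounded vectors. Then
$$\mathbb E\operatorname{dist}_1\big((\xi_{f,t})_{f\in F,\,0\le t<L},\,C\big)\le\gamma/4.$$
By stationarity, the same holds for $(\xi_{f,t+m})$. Reverse martingale convergence gives, as $m\to\infty$,
$$\mathbb E|P^mf(X_t)-\xi_{f,t+m}|=\mathbb E\big|\mathbb E[f(X_0)\mid\mathcal F_{\le-m}]-\xi_{f,0}\big|\longrightarrow0.$$
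This proves the claim.

**Step 2: a code for every starting point.** By compactness, choose finitely many $(L_i,m_i,C_i,D_i)$ such that the open sets $\{\lambda:\lambda(D_i)<\gamma/2\}$ of probability measures cover $\mathcal M(P)$. For any points $x_n$, every limit point of $\frac1n\sum_{t<n}\delta_{x_n}P^t$ is stationary. So for all large $n$, every $x$ has an index $i$ with
$$\frac1n\sum_{t<n}P^tD_i(x)<\gamma/2.$$
Fix $x$ and drop the index $i$ from $L,m,C,D$. Choose a residue $s$ modulo $L$ with
$$\sum_{0\le t<n,\ t\equiv s}P^tD(x)<\frac{\gamma n}{2L}.$$

Run the chain from $x$ and build a random vector $U\in[0,1]^N$ as follows. For each $t\ge0$ with $t\equiv s$ and $t+m+L\le n$, fill the time coordinates $[t+m,t+m+L)$ with an element of $C$ nearest to $(P^mf(X_{t+j}))_{f\in F,\,0\le j<L}$. Fill the remaining time coordinates, of which there are at most $m+2L$, with zeros.

The vector $U$ takes values in a set $V_{i,s}$ of size at most $e^{n(b+\gamma)}$ that depends only on $n,i,s$. Since $\mathbb E_xP^mf(X_{t+j})=P^{t+m+j}f(x)$, Jensen's inequality gives
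$$\|\mathbb E_xU-v_n(x)\|_1\le\frac Ln\sum_{0\le t<n,\ t\equiv s}P^tD(x)+\frac{m+2L}n\le\gamma$$
for large $n$, uniformly in $x$.

By Lemma 9, some patch $\sigma$ satisfies $\|\sigma(\mathbb E_xU)-v_n(x)\|_\infty<\varepsilon$. Since $\sigma$ is affine, $\sigma(\mathbb E_xU)$ lies in the convex hull of $\sigma(V_{i,s})$. Taking the union over $i,s,\sigma$ gives
$$r_n(F,\varepsilon)\le\Big(\sum_iL_i\Big)e^{n(b+\gamma)+n|F|\kappa}.$$
Take growth rates and let $\gamma\to0$. We obtain $h_{\rm ap}(P)\le b$. ∎

## 7. Proof of Theorem 6

The result parallels the theorems of Bauer–Sigmund [BS] and Glasner–Weiss [GW]. They show that the map induced on probability measures has infinite entropy if the original map has positive entropy, and zero entropy otherwise.

**Restrictions.** Clearly $r_n(F,2\varepsilon)\le s_n(F,\varepsilon)$. With Theorem 5, this recovers $\sup_\mu h_\mu(P)\le h_{\rm DF}(P)$.

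Suppose $\sup_\mu h_\mu(P)=0$, so that $h_{\rm ap}(P)=0$. Fix $F,\varepsilon,\gamma$ and an integer $m\ge\gamma^{-2}$. Every convex combination of points of a set $C\subset[0,1]^N$ is within $1/(2\sqrt m)\le\gamma/2$, in $\|\cdot\|_1$, of an average of $m$ points of $C$. This is Maurey's argument: sample the points independently and bound the variance of each coordinate.

Hence $v_n(X)$ is covered by $r_n(F,\gamma/2)^m$ balls of radius $\gamma$. By Lemma 9,
$$s_n(F,2\varepsilon)\le r_n(F,\gamma/2)^m\,e^{n|F|\kappa}.$$
The growth rate of the left side is at most $|F|\kappa$. Letting $\gamma\to0$ gives $h_{\rm DF}(P)=0$.

**Examples.** Every value in $[0,\infty]$ is the topological entropy of some system. Composition operators therefore give all pairs $(a,a)$.

Let $0<a<b\le\infty$. Choose $J=\{1,\dots,r\}$ or $J=\mathbb N$, and a system $Z$ with $0<h_{\rm top}(Z)\le a$ and $|J|\,h_{\rm top}(Z)=b$. Let $(Y,R)$ be the disjoint union of $Z$ and a system of entropy $a$. Let $(p_j)_{j\in J}$ be the probability vector proportional to $3^{-j}$. On $X=Y\sqcup Z^J$ define
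$$Pf(y)=f(Ry)\quad(y\in Y),\qquad Pf(z)=\sum_{j\in J}p_jf(Rz_j)\quad(z\in Z^J).$$

This is a Markov operator with $P1_Y=1$. Its stationary measures are thus exactly the $R$-invariant measures on $Y$. For these, $P$ acts almost everywhere as composition with $R$, and operator entropy equals Kolmogorov–Sinai entropy [DF]. So $\sup_\mu h_\mu(P)=a$.

Let $\hat R$ be the product map on $Z^J$, and put $\bar f(z)=\sum_jp_jf(z_j)$. Then $P^tf=\bar f\circ\hat R^t$ on $Z^J$ for $t\ge1$. Distinct subsets of $J$ have distinct $p$-masses, so the measure $\sum_jp_j\delta_{z_j}$ determines $z$. Hence the functions $\bar f$ separate the points of $Z^J$. By compactness, they generate its uniform structure.

Time $0$ affects the sizes of separated sets by a factor bounded independently of $n$. So the contribution of $Z^J$ to $h_{\rm DF}(P)$ is $h_{\rm top}(\hat R)=b$. The contribution of $Y$ is $h_{\rm top}(R)=a$. Therefore $h_{\rm DF}(P)=\max(a,b)=b$. ∎
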